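# A short proof of the Akman–Azzam–Mourgoglou absolute continuity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akman, Azzam and Mourgoglou proved that the elliptic measure of a domain with large complement is absolutely continuous with respect to $\mathcal H^d$ on every Ahlfors regular set that splits $\mathbb R^{d+1}$ into two NTA domains. We give a short proof in the same generality. It rests on the observation that $1-\omega^X(E)$, extended by $1$ outside the domain, satisfies a Harnack inequality across the boundary of the domain. The same argument proves their theorem on cone points, without tangent measures, and extends it to variable coefficients.

## 1. The theorem

Let $d\ge1$, let $\Omega\subset\mathbb R^{d+1}$ be a domain, and put $\delta_\Omega(X)=\operatorname{dist}(X,\partial\Omega)$. Let $L=-\operatorname{div}A\nabla$, where $A$ is a real, bounded, uniformly elliptic matrix on $\Omega$, not necessarily symmetric. The elliptic measure $\omega^X$ is a probability measure on $\partial_\infty\Omega$, which is $\partial\Omega$ with $\infty$ added if $\Omega$ is unbounded. Balls are open, and $\mathcal H^d_\infty$ is Hausdorff content.

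The hypotheses are those of [AAM, Theorem I].

**(H1) Regularity.** Every point of $\partial\Omega$ is regular for the Dirichlet problem. If $d=1$ and $\Omega$ is unbounded, then $\infty$ is regular or has elliptic measure zero. (For $d\ge2$ it is always regular.)

**(H2) Large complement.** There are a ball $B_0$ centered on $\partial\Omega$ and $c_0>0$ such that
$$\mathcal H^d_\infty(B(z,r)\setminus\Omega)\ge c_0r^d\qquad(z\in\partial\Omega\cap B_0,\ 0<r<\operatorname{diam}B_0).$$

**(H3) The Kenig–Pipher condition in $\Omega$.** The function
$$e_\Omega(Z)=\sup\{\delta_\Omega(X)|\nabla A(X)|^2:\ X\in B(Z,\delta_\Omega(Z)/2)\}$$
satisfies $\int_{B(z,r)\cap\Omega}e_\Omega\le Cr^d$ for $z\in\partial\Omega$ and $0<r<\operatorname{diam}\partial\Omega$.

**(H4) The surface.** The closed set $\Gamma$ is Ahlfors $d$-regular and splits $\mathbb R^{d+1}$ into two NTA domains $\Omega_1,\Omega_2$.

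Write $\rho(X)=\operatorname{dist}(X,\Gamma)$ and $\sigma=\mathcal H^d|_\Gamma$. We use (H4) only at small scales, where it says the following.

- For $x\in\Gamma$ we have $\sigma(B(x,r))\approx r^d$, and each $\Omega_i\cap B(x,r)$ contains a ball of radius comparable to $r$.
- Points $X,Y\in\Omega_i$ with $|X-Y|\le\Lambda\min(\rho(X),\rho(Y))$ are joined by a chain of at most $C(\Lambda)$ balls in $\Omega_i$, each with radius comparable to its distance from $\Gamma$.

**Theorem.** *Assume (H1)–(H4).*

1. *If $E\subset\Gamma\cap\partial\Omega\cap B_0$ is a Borel set with $\mathcal H^d(E)=0$, then $\omega^X(E)=0$ for all $X\in\Omega$.*
2. *For $\omega^X$-almost every $x\in\Gamma\cap\partial\Omega\cap B_0$ there is $i\in\{1,2\}$ such that, for every $\alpha>1$ and some $r=r(x,\alpha)>0$,*
$$\{Y\in\Omega_i\cap B(x,r):\ |Y-x|<\alpha\rho(Y)\}\subset\Omega .$$
*In particular, if $\Gamma$ is a Lipschitz graph, almost every such $x$ is a cone point of $\Omega$, that is, the vertex of an open truncated cone contained in $\Omega$.*

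### Previous results

For simply connected planar domains, Bishop and Jones [BJ] proved that harmonic measure is absolutely continuous on any rectifiable curve. Wu [Wu] showed that the analogue fails in space. She proved a positive result for domains with exterior corkscrews and surfaces that bound two NTA domains with absolutely continuous harmonic measures.

Part 1 is Theorem I of Akman, Azzam and Mourgoglou [AAM], and I know of no proof other than theirs. They first replace $\Omega$ by a bounded subdomain and prove a strong Markov identity. They then run a stopping time on dyadic cubes of $\Gamma$, use the Hofmann–Martell theory to see that the resulting sawtooth region is a chord-arc domain, and apply the $A_\infty$ theorem for chord-arc domains there.

For the Laplacian, the last sentence of part 2 is their Theorem II. (The condition at $\infty$ is then automatic.) Its proof needs a further blow-up argument with tangent measures. Their Theorem III is a short deduction from these two theorems and [AHM+], which we do not repeat.

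### What is new

We obtain both parts at once from three short lemmas. The proof uses no dyadic cubes, sawtooth theory, localized domain, Markov identity or blow-up. It does not use the $A_\infty$ theorem for chord-arc domains either. It needs only the two results from which that theorem is derived in [AAM], stated as (B) and (C) below. Part 2 also extends Theorem II of [AAM] to all the operators and surfaces allowed in Theorem I.

Several ideas are borrowed. The plan of bounding $\omega^X(E)$ away from $1$, first on $\Gamma$, comes from McMillan [Mc], Wu [Wu] and [AAM]. Choosing the side of $\Gamma$ that carries half of the complement comes from [AAM]. The Lipschitz majorant in Lemma 2 is a device from good-$\lambda$ inequalities, as in [KKPT]. Lemma 3 plays the role of Hall's projection lemma, and its proof is a stopping argument of John–Nirenberg type.

## 2. Conventions and standard tools

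Fix a compact set $E\subset\Gamma\cap\partial\Omega\cap B_0$. All our estimates are local. **Points are taken sufficiently close to $E$, and radii sufficiently small.** These thresholds may depend on $E$, and are decreased only finitely many times. The constants $c,C$, and those implicit in $\lesssim$ and $\approx$, depend only on $d$, ellipticity, the constants in (H2)–(H4), and a parameter $a$ fixed in Section 3.

We use Harnack's inequality and the maximum principle. For bounded solutions, the latter allows an exceptional boundary set of elliptic measure zero [HKM, Corollary 11.10]. We also use three classical results.

**(A) Boundary decay.** *There is $\kappa\in(0,1)$ with the following property. If $z\in\partial\Omega\cap B_0$, $r<\operatorname{diam}B_0$, and a solution $0\le u\le1$ in $\Omega$ tends to $0$ at every point of $\partial\Omega\cap B(z,r)$, then $u\le\frac12$ on $\Omega\cap B(z,\kappa r)$.*

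This is the boundary Hölder estimate [HKM, Theorem 6.18]. It applies because (H2) implies the capacity density condition at $z$ [Ma, Theorem 3.1].

**(B) Lipschitz subdomains** (David–Jerison [DJ]; in this form, [Ba, Theorem 2.4]). *For $x\in\Gamma$, small $r$ and $i=1,2$, there is a Lipschitz domain $D_0\subset\Omega_i\cap B(x,r)$, with uniformly controlled Lipschitz character, such that $\sigma(\partial D_0\cap\Gamma)\gtrsim r^d$.*

**(C) Elliptic measure of Lipschitz domains** (Kenig–Pipher [KP, Theorem 2.6]; Dahlberg [Da] for the Laplacian). *If $A$ satisfies the Kenig–Pipher condition in a bounded Lipschitz domain $D$, then $\omega_D\in A_\infty(\mathcal H^d|_{\partial D})$. In particular, for $Y\in D$ and Borel $F\subset\partial D$,*
$$\delta_D(Y)\ge\theta\operatorname{diam}D,\quad \mathcal H^d(F)\ge\theta(\operatorname{diam}D)^d\quad\Longrightarrow\quad\omega_D^Y(F)\ge c_\theta>0 .$$
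*Here $c_\theta$ depends only on $\theta>0$, $d$, ellipticity, the Kenig–Pipher constant and the Lipschitz character of $D$.*

Result (C) applies, with a uniform Kenig–Pipher constant, to every small Lipschitz domain $D\subset\Omega$ near $E$. This is well known, and here is the verification. We have $e_\Omega\ge\delta_\Omega(X)|\nabla A(X)|^2$ on $B(X,\delta_\Omega(X)/4)$. Integrating and using (H3) gives $|\nabla A|\lesssim1/\delta_\Omega$, and hence $e_\Omega\lesssim1/\delta_\Omega$. Since $e_D\le e_\Omega$, for $\xi\in\partial D$ we get
$$\int_{B(\xi,r)\cap D}e_D\lesssim r^d .$$
Indeed, this follows from the pointwise bound if $\delta_\Omega(\xi)>2r$, and from (H3) on a ball of radius $3r$ otherwise.

## 3. A Harnack inequality across $\partial\Omega$

Put $u(X)=\omega^X(E)$ and define
$$v=1-u\ \text{ in }\Omega,\qquad v=1\ \text{ in }\mathbb R^{d+1}\setminus\Omega .$$
Since $E$ is compact, $u$ tends to $0$ at every regular boundary point outside $E$. So $v$ is continuous on $\mathbb R^{d+1}\setminus E$, and $0\le v\le1$. Our goal is to bound $v$ below near $E$.

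**Lemma 1.** *For each $\Lambda\ge1$ there are a constant $C_\Lambda$ and a neighborhood of $E$ in which*
$$v(X)\le C_\Lambda v(Y)\quad\text{whenever } X,Y\in\Omega_i,\ \ |X-Y|\le\Lambda\min(\rho(X),\rho(Y)).$$

*Proof.* By the chain condition in (H4), it suffices to show that $\sup v\lesssim\inf v$ on $B(X,t)$, where $t=\kappa\rho(X)/6$.

If $B(X,2t)$ misses $\partial\Omega$, then on that ball $v$ is either a nonnegative solution or identically $1$, and we are done.

Otherwise take $z\in\partial\Omega\cap B(X,2t)$. The ball $B(z,\rho(X)/2)$ misses $\Gamma$, and hence misses $E$. By (A), $\frac12\le v\le1$ on $B(z,3t)\supset B(X,t)$. ∎

Fix $a\in(0,\frac12)$ so small that the sets
$$W_i(x,r)=\{X\in\Omega_i\cap B(x,r):\ \rho(X)>ar\},\qquad x\in\Gamma,$$
are nonempty for all small $r$. Define
$$V_i(x,r)=\sup_{W_i(x,r)}v .$$
This is lower semicontinuous in $x$. By Lemma 1,
$$V_i(x,r)\approx v(X)\quad\text{if } X\in\Omega_i,\ \ |X-x|\lesssim r,\ \ \rho(X)\gtrsim r. \tag{1}$$
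In particular there is a constant $K\ge1$ such that
$$K^{-1}V_i(x,r)\le V_i(x',r')\le KV_i(x,r)\quad\text{if } |x-x'|\le r,\ \ r/8\le r'\le8r. \tag{2}$$

## 4. Largeness of $v$ passes to larger scales

In this section we fix $i$ and write $V=V_i$.

**Lemma 2.** *If $\mu>0$ and $V(x,r)\le\mu$, then*
$$\sigma\{x'\in\Gamma\cap B(x,r):\ V(x',t)\le C\mu\ \text{ for all } 0<t\le r\}\gtrsim r^d .$$

*Proof.* **Coordinates.** Apply (B) in $B(x,r/2)$. Cover $\partial D_0$ by a bounded number of graph patches of radius $s$, a small fixed multiple of $r$. One patch carries a fixed fraction of $\partial D_0\cap\Gamma$. So, in suitable orthonormal coordinates, there is $f:\mathbb R^d\to\mathbb R$ with $\operatorname{Lip}f\lesssim1$ such that

- the bi-Lipschitz map $\Phi(y,h)=(y,f(y)+h)$ sends $\{|y|<2s,\ 0<h<4s\}$ into $\Omega_i\cap B(x,r/2)$;
- the set $P=\{y\in\Delta:\Phi(y,0)\in\Gamma\}$, where $\Delta=\{|y|\le s\}$, has Lebesgue measure $|P|\gtrsim s^d$.

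On $Q=\Delta\times(0,3s]$ we have $\rho(\Phi(y,h))\gtrsim h$, and $w=v\circ\Phi$ is continuous. By (1),
$$w(y,h)\lesssim\mu\qquad(y\in\Delta,\ s\le h\le3s). \tag{3}$$

**A Lipschitz majorant.** Let $\lambda=m\mu$, with $m$ a large constant to be chosen. Until it is chosen, all constants are independent of $m$. Let $g$ be the least nonnegative $1$-Lipschitz function on $\Delta$ whose graph lies on or above the set $\{w\ge\lambda\}$:
$$g(y)=\max\Big(0,\ \sup\{h-|y-z|:\ (z,h)\in Q,\ w(z,h)\ge\lambda\}\Big).$$
Then $w(y,h)<\lambda$ whenever $h>g(y)$. By (3), $g\le s$ if $m$ is large.

We claim that $|\{g>0\}|\le|P|/2$ if $m$ is large. This proves the lemma. Indeed, if $y\in P$ and $g(y)=0$, then $x'=\Phi(y,0)$ lies in $\Gamma\cap B(x,r)$, and (1) gives
$$V(x',t)\approx w(y,st/r)<m\mu\qquad(0<t\le r).$$
These points $x'$ form a set of $\sigma$-measure $\gtrsim|P|/2\gtrsim r^d$.

**Proof of the claim.** Suppose $|\{g>0\}|>|P|/2$. If $g(y)>0$, then by compactness the supremum defining $g(y)$ is attained at some $(z,h)$. Thus $y\in B(z,h)$, a ball in $\mathbb R^d$. Also $g(z)=h$, because
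$$h\le g(z)\le g(y)+|y-z|=h .$$
On $\Delta\cap B(z,h/2)$ we therefore have $h/2\le g\le3h/2$. Since $w(z,h)\ge\lambda$, Lemma 1 shows that $\Delta\cap B(z,h/2)$ is contained in
$$G=\{y'\in\Delta:\ g(y')>0,\ \ w(y',g(y'))\ge c\lambda\}.$$
So $\{g>0\}$ is covered by balls $B(z,h)$, with $h\le s$, such that $|G\cap B(z,h)|\gtrsim h^d$. Vitali's covering lemma gives $|G|\gtrsim|\{g>0\}|\gtrsim s^d$.

Now consider
$$D=\Phi\big(\{|y|<s,\ g(y)<h<3s\}\big).$$
This is the region over a ball of radius $s$ between two Lipschitz graphs whose vertical distance lies in $[2s,3s]$. It is therefore a Lipschitz domain with controlled character. We have $v<\lambda$ on $D$, and $\lambda\le1$ because $\{w\ge\lambda\}$ is nonempty. Hence $D\subset\Omega$, and $v$ is a nonnegative solution in $D$.

The set $F=\{\Phi(y,g(y)):y\in G\}\subset\partial D$ has $\mathcal H^d(F)\gtrsim s^d$. At each of its points, $v$ is continuous and at least $c\lambda$. With $Y=\Phi(0,2s)$, estimate (3), the maximum principle and (C) give
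$$\mu\gtrsim v(Y)\ge c\lambda\,\omega_D^Y(F)\gtrsim\lambda=m\mu .$$
This is impossible for large $m$. ∎

**Lemma 3.** *Let $x_0\in\Gamma$ and $\lambda,\varepsilon>0$. Suppose that a set $T\subset\mathbb R^{d+1}$ with $\mathcal H^d_\infty(T)\ge\varepsilon R^d$ is covered by balls $B(x,r)$ such that*
$$x\in\Gamma\cap B(x_0,R),\qquad r\le R,\qquad V(x,r)\ge\lambda .$$
*Then $V(x_0,R)\ge K^{-1}e^{-C/\varepsilon}\lambda$.*

*Proof.* Put $\mu_0=KV(x_0,R)$. We may assume $\mu_0<\lambda$. Define the lower semicontinuous function
$$N(x')=\sup_{0<t\le R}V(x',t).$$
We show that, for every $\mu\in(\mu_0,\lambda)$, the set where $N\approx\mu$ has measure $\gtrsim\varepsilon R^d$.

Fix such a $\mu$. Enlarge each ball $B(x,r)$ of the cover to the radius
$$t_x=\sup\{t\le R:\ V(x,t)>\mu\}\ge r .$$
By (2), $V(x,R)\le\mu_0<\mu$. The definition of $t_x$ and (2) then give
$$V(x,t_x)\ge\mu/K,\qquad V(x,t)\le K\mu\quad(t_x\le t\le R).$$
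By (2) again, the same bounds hold at every $x'\in\Gamma\cap B(x,t_x)$, with $K^2$ in place of $K$. Lemma 2, applied to $B(x,t_x)$, gives $V(x',t)\le CK\mu$ at the remaining scales $t\le t_x$, for a set of $x'$ of measure $\gtrsim t_x^d$. Thus, for a suitable constant $C_1$, the set
$$F_\mu=\{x'\in\Gamma\cap B(x_0,2R):\ \mu/C_1\le N(x')\le C_1\mu\}$$
satisfies $\sigma(F_\mu\cap B(x,t_x))\gtrsim t_x^d$.

By Vitali's lemma, there are disjoint balls $B(x_j,t_{x_j})$ whose fivefold dilates cover $T$. Hence
$$\varepsilon R^d\le\mathcal H^d_\infty(T)\lesssim\sum_jt_{x_j}^d\lesssim\sigma(F_\mu).$$
Integrate against $d\mu/\mu$. For each $x'$, the set of $\mu$ with $x'\in F_\mu$ has $d\mu/\mu$-measure at most $2\log C_1$. Therefore
$$\varepsilon R^d\int_{\mu_0}^\lambda\frac{d\mu}{\mu}\lesssim\sigma(B(x_0,2R))\lesssim R^d .$$
It follows that $\mu_0>0$ and $\log(\lambda/\mu_0)\le C/\varepsilon$. ∎

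## 5. Proof of the theorem

Call $x\in\Gamma$ *blocked* if, for each $i\in\{1,2\}$, there are arbitrarily small $r$ with $W_i(x,r)\not\subset\Omega$.

**Proposition.** *If $\sigma$-almost every point of the compact set $E$ is blocked, then $\omega^X(E)=0$ for all $X\in\Omega$.*

*Proof.* For $\sigma$-almost every $x\in\Gamma$,
$$\limsup_{r\to0}V_i(x,r)=v(x)\qquad(i=1,2). \tag{4}$$
Off $E$ this holds by continuity. At blocked points of $E$, both sides equal $1$.

**Step 1: $v\ge c_1>0$ on $\Gamma$ near $E$.** It suffices to consider $X\in\Gamma\cap\Omega$. Let $\delta=\delta_\Omega(X)$ and $T=B(X,2\delta)\setminus\Omega$. Applying (H2) at a point of $\partial\Omega$ nearest to $X$ gives $\mathcal H^d_\infty(T)\ge c_0\delta^d$.

Let $T_i$ consist of $T\cap\Omega_i$ together with the points of $T\cap\Gamma$ where (4) holds. Then $T_1\cup T_2$ is all of $T$ up to an $\mathcal H^d$-null set. So $\mathcal H^d_\infty(T_i)\ge c_0\delta^d/2$ for some $i$.

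The set $T_i$ has a cover as in Lemma 3, with $x_0=X$, $R=4\delta$ and $\lambda=\frac12$. For points on $\Gamma$ this follows from (4), since $v=1$ on $T$. For $Z\in T\cap\Omega_i$, take a nearest point $x\in\Gamma$ and $r=2\rho(Z)$. Then $|x-X|<4\delta$, $r<4\delta$ and $Z\in W_i(x,r)$, so $V_i(x,r)=1$.

Lemma 3 gives $V_i(X,4\delta)\gtrsim1$. By Harnack's inequality in $B(X,\delta)\subset\Omega$ and by (2),
$$v(X)\gtrsim V_i(X,\delta/2)\gtrsim V_i(X,4\delta)\gtrsim1 .$$

**Step 2: $v\gtrsim1$ everywhere near $E$.** Let $X\in\Omega_i$, for either $i$. Let $x_0\in\Gamma$ be a nearest point and $R=2\rho(X)$. By Step 1 and (4), almost every $x\in\Gamma\cap B(x_0,R)$ has $V_i(x,r)\ge c_1/2$ for some $r\le R$. By Ahlfors regularity, these points form a set of content $\gtrsim R^d$. Lemma 3 and (1) give
$$v(X)\approx V_i(x_0,R)\gtrsim1 .$$

**Step 3: conclusion.** We have shown that $u\le\gamma$ near $E$ for some $\gamma\in(0,1)$. Let $\varphi\ge\mathbf 1_E$ be continuous on $\partial_\infty\Omega$. The bounded solution
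$$u(X)-\gamma\int\varphi\,d\omega^X$$
has nonpositive upper limit at every regular boundary point. On $E$ this is because $u\le\gamma$ nearby and $\varphi\ge1$. Off $E$ it is because $u\to0$. By (H1), the only possible irregular point is $\infty$, and it then has elliptic measure zero.

The maximum principle gives $u(X)\le\gamma\int\varphi\,d\omega^X$. Letting $\varphi\downarrow\mathbf 1_E$ yields $u\le\gamma u$, so $u=0$. ∎

**Proof of part 1.** By inner regularity we may assume that $E$ is compact. Since $\sigma(E)=0$, the hypothesis of the Proposition holds vacuously. ∎

**Proof of part 2.** For fixed $a$, the blocked points form a $G_\delta$ subset of $\Gamma$. By the Proposition and inner regularity, those in $\partial\Omega\cap B_0$ have elliptic measure zero. Apply this with $a=1/k$ for all large integers $k$.

For $\omega^X$-almost every $x\in\Gamma\cap\partial\Omega\cap B_0$ and each such $a$, there is then an index $i$ with $W_i(x,r)\subset\Omega$ for all sufficiently small $r$. The sets $W_i(x,r)$ grow as $a$ decreases, so one index $i$ works for every $a$. If $a\le1/(2\alpha)$, each $Y\in\Omega_i$ with $|Y-x|<\alpha\rho(Y)$ belongs to $W_i(x,2|Y-x|)$. This proves the stated inclusion.

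If $\Gamma$ is a Lipschitz graph and $\alpha$ is large, the region in that inclusion contains a truncated cone with vertex $x$. ∎

**Remark.** Hypothesis (H3) was used only to apply (C) in the domains $D$ of Lemma 2, and these lie in $\Omega\cap\Omega_i$. So the theorem also holds, with the same proof, if $A$ is defined on $\mathbb R^{d+1}$ and satisfies the Kenig–Pipher condition in $\Omega_1$ and $\Omega_2$ instead of in $\Omega$.
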